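# Almost Free Groups Below the First Fixed Point: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1. The theorem, and rectangles with disjoint corners**
[We state the results of Magidor–Shelah and of Shelah that are to be reproved. We then prove their combinatorial core without scales, exact upper bounds or the trichotomy theorem.]

**§2. Stepping up, for transversals and for groups**
[One construction handles both kinds of object. It gives almost free, non-free groups in all the cardinals concerned, without $\lambda$-systems.]

**§3. Nicely incompact sets**
[We translate back into the language of $\lambda$-systems and recover the closure theorem of [Sh:523] in that form. §§1–2 do not depend on this section.]

## §1. The Theorem, and Rectangles with Disjoint Corners

**1.0 Definition.** 1) An abelian group is *$\lambda$-free* if all its subgroups of cardinality $<\lambda$ are free.

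2) A *transversal* of an indexed family of sets is an injective choice function. For regular $\lambda$, $NPT(\lambda,\theta)$ says that some family of $\lambda$ sets, each of cardinality $\le\theta$, has no transversal, although each subfamily of fewer than $\lambda$ sets has one.

3) If $\chi=\aleph_\alpha$, then $\chi^{+j}=\aleph_{\alpha+j}$. Let $\mathfrak C$ be the least set of cardinals that contains $\aleph_0$ and is closed under $\chi\mapsto\chi^+$ and $(\chi,\kappa)\mapsto\chi^{+(\kappa+1)}$.

**1.1 Theorem (ZFC)** ([MgSh:204], [Sh:523, 1.1, 1.2, 2.3]).

1. For every $\lambda$ below the first fixed point of the $\aleph$-function, there is a $\lambda$-free abelian group that is not free.
2. For every uncountable $\lambda\in\mathfrak C$, there is such a group of cardinality exactly $\lambda$, and $NPT(\lambda,\aleph_0)$ holds.
3. Let $\kappa$ be regular and $\mu=\kappa^{+(\kappa+1)}$. For infinite $\theta$, $NPT(\kappa,\theta)$ implies $NPT(\mu,\theta)$. If $\kappa>\aleph_0$ and there is a $\kappa$-free non-free abelian group of cardinality $\kappa$, then the same is true of $\mu$.
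4. Let $K$ be a nicely incompact set (see 3.1) without a largest member, let $\chi,\kappa\in K$, and suppose $\sup K\le\chi^{+\kappa}$. Then $K\cup\{\chi^{+(\kappa+1)}\}$ is nicely incompact.

**History.** See [EM] for the background. The step from $\chi$ to $\chi^+$ goes back to [E] for groups and to [MiSh] for transversals. Magidor and Shelah [MgSh:204] found the step from $\kappa$ to $\aleph_{\kappa+1}$, and Shelah [Sh:523] extended it to $\chi^{+(\kappa+1)}$. We keep their plan: copies of the old example are placed along a stationary set, and are linked by rectangles of the form (ladder) $\times$ (range of a function on $\kappa$).

The proof in [Sh:523] starts from the existence of a scale. It sorts the points of the scale into good, bad and chaotic ones by the trichotomy theorem, and studies how each kind reflects. It also uses two results of [Sh:161]: the canonical form of examples, and the passage from transversals to groups. The closest later work on the combinatorial core is [SV], [KMS] and [Sh:1008], where club guessing yields many good points, sparse families and free rectangles. The closest relatives of our Definition 2.2 are the NRT-families of [ShVa:787, §4].

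Three things shorten the proof here.

- An induction on $|X|$ (Claim 1.7) replaces the analysis of good, bad and chaotic points.
- The induction for freeness asks only for point-finite corners, rather than disjoint ones. This removes the comparisons between different kinds of points.
- A single property (Definition 2.2) is carried through the iteration, and it makes sense for groups as well as for families of sets.

Fact 1.5 is Shelah's club guessing [Sh:g]. Its use in 1.6 adapts an argument of his (see [Sh:420, §1] and [AM, 2.19]). We prove both. Thus parts (1)–(3) use only the basic facts on clubs and on free abelian groups. The forcing result of [Sh:523, §3] is a separate matter and is not treated.

For each limit ordinal $\delta$ under consideration, fix an increasing cofinal map $c_\delta:\operatorname{cf}(\delta)\to\delta$.

**1.2 Observation.** Let $\chi$ be regular, and let $\prec$ order a set $B$ of ordinals of cofinality $\chi$ in type $\le\chi$. Then for each $\delta\in B$ and all large enough $\xi<\chi$,
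$$c_\delta(\xi)\notin\bigcup_{\alpha\prec\delta}\operatorname{Rang}(c_\alpha).$$

*Proof.* For $\alpha\ne\delta$, the set $\operatorname{Rang}(c_\alpha)\cap\delta$ is bounded in $\delta$. Also $\delta$ has fewer than $\chi$ predecessors. $\square_{1.2}$

The goal of this section is the following lemma. It includes the freeness assertion of [Sh:523, 2.6].

**1.3 Lemma.** Suppose $\operatorname{cf}(\lambda)=\kappa<\chi=\operatorname{cf}(\chi)<\lambda$ and $\mu=\lambda^+$. There are a stationary $S\subseteq\{\delta<\mu:\operatorname{cf}(\delta)=\chi\}$ and functions $f_\delta:\kappa\to\lambda$, for $\delta\in S$, with the following property. Put $R_\delta=\operatorname{Rang}(c_\delta)\times\operatorname{Rang}(f_\delta)$, and call each set
$$\{(c_\delta(\xi),f_\delta(i)):\xi_0\le\xi<\chi,\ i_0\le i<\kappa\}\qquad(\xi_0<\chi,\ i_0<\kappa)$$
a *corner* of $R_\delta$. Then every $B\subseteq S$ with $|B|\le\chi^{+\kappa}$ has a well ordering $\prec$ such that, for each $\delta\in B$, some corner of $R_\delta$ is disjoint from $\bigcup_{\alpha\prec\delta}R_\alpha$.

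**1.4 Context** (for the rest of §1). Let $\sigma=\chi^{++}$. Fix an increasing sequence $\langle\lambda_i:i<\kappa\rangle$ of regular cardinals above $\sigma$ with limit $\lambda$. Write $f<^*g$ if $f(i)<g(i)$ for all large enough $i<\kappa$.

Any family $\{g_\varepsilon:\varepsilon<\lambda\}\subseteq\prod_i\lambda_i$ has a $<^*$-upper bound in the product, namely
$$i\mapsto\sup\{g_\varepsilon(i)+1:\varepsilon<\sup_{j<i}\lambda_j\}.$$
Any $\sigma$ members of the product have a pointwise upper bound in it. So we can choose $f_\alpha\in\prod_i\lambda_i$, by recursion on $\alpha<\mu$, such that:

- (a) $f_\alpha<^*f_\beta$ whenever $\alpha<\beta$;
- (b) if $\operatorname{cf}(\beta)=\sigma$, then $f_\alpha\le f_\beta$ pointwise for all $\alpha$ in some club of $\beta$.

For $X\subseteq\lambda$ let
$$W(X)=\{\alpha<\mu: f_\alpha(i)\in X\text{ for unboundedly many }i<\kappa\},$$
and let
$$S=\{\delta<\mu:\operatorname{cf}(\delta)=\chi,\text{ and }W(X)\cap\delta\text{ is bounded in }\delta\text{ whenever }|X|<\chi\}.$$
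We shall use the following continuity property.

$(*)$ If $\langle X_j:j<\tau\rangle$ is an increasing chain of limit length and $\operatorname{cf}(\tau)\ne\kappa$, then $W(\bigcup_jX_j)=\bigcup_jW(X_j)$.

Indeed, if $\operatorname{cf}(\tau)>\kappa$, then any $\kappa$ members of the union lie in a single $X_j$. If $\operatorname{cf}(\tau)<\kappa$, use the fact that a union of fewer than $\kappa$ bounded subsets of $\kappa$ is bounded.

**1.5 Fact.** There is a family $\mathcal G$ of at most $\sigma$ subsets of $\sigma$, each of order type $\chi$, such that every club of $\sigma$ includes a member of $\mathcal G$.

*Proof.* For each $\nu<\sigma$ of cofinality $\chi$, fix a club $e_\nu$ of $\nu$ of order type $\chi$. For a club $E$ of $\sigma$ let
$$\mathcal G_E=\{e_\nu\cap E:\operatorname{cf}(\nu)=\chi,\ \nu=\sup(E\cap\nu)\}.$$
Its members have order type $\chi$, since $\chi$ is uncountable.

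Suppose no $\mathcal G_E$ works. Then there is a decreasing sequence of clubs $\langle E_j:j<\chi^+\rangle$ such that $E_{j+1}$ includes no member of $\mathcal G_{E_j}$. Take a limit point $\nu$ of the club $\bigcap_jE_j$ with $\operatorname{cf}(\nu)=\chi$. The sequence $\langle e_\nu\cap E_j:j<\chi^+\rangle$ is strictly decreasing, although $|e_\nu|=\chi$. This is impossible. $\square_{1.5}$

**1.6 Claim.** $S$ is stationary in $\mu$.

*Proof.* Let $E$ be a club of $\mu$. We choose an increasing continuous sequence $\langle\gamma_\zeta:\zeta\le\sigma\rangle$ in $E$. Having reached $\gamma_\zeta$ with $\zeta<\sigma$, put
$$h_{e,\zeta}(i)=\sup\{f_{\gamma_\varepsilon}(i):\varepsilon\in e\cap\zeta\}\qquad(e\in\mathcal G,\ i<\kappa).$$
Since $|\mathcal G|<\mu$, we can take $\gamma_{\zeta+1}$ so large that, for each $e\in\mathcal G$, if $h_{e,\zeta}<^*f_\alpha$ for some $\alpha<\mu$, then $h_{e,\zeta}<^*f_{\gamma_{\zeta+1}}$.

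By (b) and 1.5, there is $e\in\mathcal G$ such that $f_{\gamma_\varepsilon}\le f_{\gamma_\sigma}$ for all $\varepsilon\in e$. Write $h_\zeta=h_{e,\zeta}$. Then $h_\zeta\le f_{\gamma_\sigma}<^*f_{\gamma_\sigma+1}$, and therefore
$$h_\zeta<^*f_{\gamma_{\zeta+1}}\quad\text{for every }\zeta<\sigma.$$
Let $\nu=\sup e$ and $\delta=\gamma_\nu\in E$. Both have cofinality $\chi$. We show that $\delta\in S$.

Let $X\subseteq\lambda$ with $|X|<\chi$. For each $i$, the sequence $\langle h_\zeta(i):\zeta<\nu\rangle$ is nondecreasing with supremum $h_\nu(i)$. As $|\kappa\times X|<\operatorname{cf}(\nu)$, there is a single $\zeta<\nu$ such that
$$X\cap[h_\zeta(i),h_\nu(i))=\emptyset\quad\text{for all }i<\kappa.$$
If $\gamma_{\zeta+1}\le\alpha<\delta$, then $\alpha<\gamma_\varepsilon$ for some $\varepsilon\in e$. So $h_\zeta<^*f_\alpha<^*f_{\gamma_\varepsilon}\le h_\nu$, and hence $\alpha\notin W(X)$. $\square_{1.6}$

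**1.7 Claim.** Suppose $\beta<\mu$ and $\chi<\operatorname{cf}(\beta)<\chi^{+\kappa}$. If $X\subseteq\lambda$ and $|X|<\operatorname{cf}(\beta)$, then $S\cap W(X)\cap\beta$ is not stationary in $\beta$.

*Proof.* We use induction on $|X|$. If $|X|<\chi$, then either $W(X)\cap\beta$ is bounded in $\beta$, or its limit points below $\beta$ form a club of $\beta$. That club misses $S$ by the definition of $S$.

If $|X|\ge\chi$, then $|X|=\chi^{+j}$ for some $j<\kappa$. This cardinal is either regular and $>\kappa$, or of cofinality $\operatorname{cf}(j)<\kappa$. Write $X$ as the union of an increasing chain, of length $|X|$, of sets of smaller cardinality. By $(*)$ and the induction hypothesis, $S\cap W(X)\cap\beta$ is a union of fewer than $\operatorname{cf}(\beta)$ nonstationary sets. $\square_{1.7}$

**1.8 Claim.** Let $\beta<\mu$ be a limit ordinal with $\operatorname{cf}(\beta)<\chi^{+\kappa}$. There are a club $D$ of $\beta$ and ordinals $i_\delta<\kappa$, for $\delta\in D\cap S$, such that the sets $\{f_\delta(i):i_\delta\le i<\kappa\}$ are pairwise disjoint.

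*Proof.* Let $\tau=\operatorname{cf}(\beta)$. Take an increasing continuous sequence $\langle\beta_\zeta:\zeta<\tau\rangle$ with limit $\beta$, whose terms at non-limit indices are successor ordinals. Then $\beta_\zeta\in S$ implies $\operatorname{cf}(\zeta)=\chi$. So if $\tau\le\chi$, the range of the sequence is a club disjoint from $S$, and we are done.

Suppose $\tau>\chi$. For $\varepsilon<\tau$, the set $X_\varepsilon=\bigcup_{\xi<\varepsilon}\operatorname{Rang}(f_{\beta_\xi})$ has cardinality $<\tau$. By 1.7 and diagonal intersection, there is a club $C$ of $\tau$ such that $\beta_\zeta\notin S\cap W(X_\varepsilon)$ whenever $\varepsilon<\zeta\in C$. Let $D=\{\beta_\zeta:\zeta\in C\}$.

If $\delta=\beta_\zeta\in D\cap S$, then $\operatorname{cf}(\zeta)=\chi\neq\kappa$, so $\delta\notin W(X_\zeta)$ by $(*)$. Choose $i_\delta$ such that $f_\delta(i)\notin X_\zeta$ for all $i\ge i_\delta$. $\square_{1.8}$

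**Proof of 1.3.** *Step 1: there are corners $Q_\delta$ of $R_\delta$, for $\delta\in B$, such that each point lies in $Q_\delta$ for only finitely many $\delta$.*

We use induction on $\beta=\sup\{\delta+1:\delta\in B\}$. The case $B=\emptyset$ is trivial. If $B$ has a largest member, give it any corner and apply the induction hypothesis to the rest.

Otherwise $\beta$ is a limit ordinal and $\operatorname{cf}(\beta)\le|B|$. As $\chi^{+\kappa}$ is singular, $\operatorname{cf}(\beta)<\chi^{+\kappa}$. Also $\chi^{+\kappa}\le\lambda$, since no cardinal in $[\chi,\chi^{+\kappa})$ has cofinality $\kappa$; so $\beta<\mu$. Take $D$ and the $i_\delta$ from 1.8, and add $0$ to $D$.

For $\delta\in B\cap D$, use a corner with $i_0=i_\delta$. These corners are pairwise disjoint. For consecutive members $\gamma<\gamma'$ of $D$, apply the induction hypothesis to $B\cap(\gamma,\gamma')$, and shrink the resulting corners so that all their first coordinates lie in $(\gamma,\gamma')$. A point now lies in at most one corner of the first kind, and in corners of the second kind from at most one interval. This proves Step 1.

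*Step 2: the well ordering.* For $\alpha\in B$ let
$$N(\alpha)=\{\delta\in B:Q_\delta\cap R_\alpha\ne\emptyset\}.$$
By Step 1, $|N(\alpha)|\le\chi$. So for $\gamma\in B$, the closure $B_\gamma$ of $\{\gamma\}$ under $N$ has cardinality $\le\chi$. Partition $B$ into the blocks $B_\gamma\setminus\bigcup_{\gamma'\in B\cap\gamma}B_{\gamma'}$. Let $\prec$ order the blocks according to $\gamma$, and order each block in type $\le\chi$.

If $\alpha$ lies in an earlier block than $\delta$, then $\delta\notin N(\alpha)$, so $Q_\delta\cap R_\alpha=\emptyset$. By 1.2, a smaller corner also misses $R_\alpha$ for all $\alpha\prec\delta$ in the block of $\delta$. $\square_{1.3}$

## §2. Stepping Up, for Transversals and for Groups

Fix an infinite cardinal $\theta$. The main case is $\theta=\aleph_0$.

**2.1 Definition.** A *system* is an indexed family $\langle a_t:t\in T\rangle$ of one of two kinds.

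- (a) In a *set system*, each $a_t$ is a set of cardinality $\le\theta$. A set $Y\subseteq T$ is *free* if $\langle a_t:t\in Y\rangle$ has a transversal.
- (b) In a *group system*, the $a_t$ are elements of a given free abelian group $F$. A set $Y\subseteq T$ is *free* if, for every abelian group $H$ and every function $\varphi:Y\to H$, there is a homomorphism $h:F\to H$ with $h(a_t)=\varphi(t)$ for all $t\in Y$.

In both cases, subsets of free sets are free.

**2.2 Definition.** Let $s$ be a finite nonempty set of infinite regular cardinals. Consider a system with $|T|\le\max s$ (and $|F|\le\max s$ in the group case), together with maps $\pi_\nu:T\to\nu$ for $\nu\in s$. Call $Y\subseteq T$ *small* if there are $i_\nu<\nu$, for $\nu\in s$, such that
$$Y\subseteq\bigcup_{\nu\in s}\{t\in T:\pi_\nu(t)<i_\nu\}.$$
These data form an *$s$-example* if every small set is free but $T$ is not free.

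Every subset of $T$ of cardinality $<\max s$ is small, so in an $s$-example $|T|=\max s$. An $s$-example is also an $s'$-example whenever $\max s\in s'\subseteq s$.

**2.3 Claim.** Let $\lambda$ be regular.

1. There is a set $\{\lambda\}$-example if and only if $NPT(\lambda,\theta)$.
2. For $\lambda>\aleph_0$, there is a group $\{\lambda\}$-example if and only if there is a $\lambda$-free non-free abelian group of cardinality $\lambda$.

*Proof.* 1) One direction follows from the remark just made. For the other, index the family by $\lambda$ and let $\pi_\lambda$ be the identity.

2) In a group system, let $L_Y$ be the subgroup generated by $\{a_t:t\in Y\}$. If $Y$ is free, then taking $H=L_Y$ and $\varphi(t)=a_t$ gives a projection of $F$ onto $L_Y$. So $F/L_Y$ is a free group.

Given an example, let $G=F/L_T$. Finite subsets of $T$ are free, so the $a_t$ form a basis of $L_T$. If $G$ were free, then $L_T$ would be a direct summand of $F$, and $T$ would be free. So $G$ is not free.

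A subgroup of $G$ of cardinality $<\lambda$ is the image of a subgroup $F_0\subseteq F$ of cardinality $<\lambda$. Choose $Y$ with $|Y|<\lambda$ and $F_0\cap L_T\subseteq L_Y$. Then $F_0/(F_0\cap L_T)$ embeds in the free group $F/L_Y$. Thus $G$ is $\lambda$-free, and it follows that $|G|=\lambda$.

Conversely, write the given group as $F/L$, with $F$ free of cardinality $\lambda$. Let $\langle a_t:t\in T\rangle$ be a basis of $L$, where $T\subseteq\lambda$, and let $\pi_\lambda$ be the inclusion. Then $T$ is not free, as $F/L$ is not.

If $|Y|<\lambda$, then $L_Y$ lies in a direct summand $F_0$ of $F$ of cardinality $<\lambda$. The group $F_0/(F_0\cap L)$ is free, so there is a projection of $F$ onto $F_0\cap L$. Given $\varphi:Y\to H$, compose this projection with a homomorphism $L\to H$ that sends $a_t$ to $\varphi(t)$ for $t\in Y$. This shows that $Y$ is free. $\square_{2.3}$

**2.4 Claim.** There are $\{\aleph_0\}$-examples of both kinds.

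*Proof.* Let $T=\omega$ and let $\pi_{\aleph_0}$ be the identity, so that small means finite. For sets, take $a_0=\omega$ and $a_{n+1}=\{n\}$.

For groups, let $F$ have basis $\{y_n:n<\omega\}$ and put $a_n=y_n-2y_{n+1}$. The equations $h(a_n)=\varphi(n)$, for $n<m$, are solved by setting $h(y_k)=0$ for $k\ge m$ and working downwards. So finite sets are free.

Now let $H$ be free with basis $\{e_n:n<\omega\}$, and suppose $h(a_n)=e_n$ for all $n$. Since $y_0=\sum_{k\le n}2^ka_k+2^{n+1}y_{n+1}$, the $n$-th coordinate of $h(y_0)$ is $2^n$ modulo $2^{n+1}$. So all coordinates of $h(y_0)$ are nonzero, which is impossible. $\square_{2.4}$

**2.5 Theorem.** Suppose there is an $s$-example, $\chi,\kappa\in s$, and $\mu\in\{\chi^+,\chi^{+(\kappa+1)}\}$ is greater than $\max s$. Then there is an $(s\cup\{\mu\})$-example of the same kind.

*Proof.* We may assume $\chi=\max s$. Indeed, if $\mu\ne(\max s)^+$, then $\mu=\chi^{+(\kappa+1)}$ and $\max s=\chi^{+j}$ for some $j<\kappa$. Since $j+\kappa=\kappa$, we get $\mu=(\max s)^{+(\kappa+1)}$.

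It suffices to treat two cases:

- (i) $\mu=\chi^+$;
- (ii) $\mu=\chi^{+(\kappa+1)}$ with $\kappa<\chi$.

The remaining case $\mu=\chi^{+(\chi+1)}=(\chi^+)^{+(\chi+1)}$ follows by applying (i), then (ii), and then dropping $\chi^+$.

Write $\mu=\lambda^+$. There are a stationary $S\subseteq\mu$ and maps $p_\delta:T\to\delta\times\lambda$, for $\delta\in S$, such that:

$(\otimes)$ for every $\gamma<\mu$, the set $S\cap\gamma$ has a well ordering $\prec$ for which all the sets
$$Y_\delta=\{t\in T:p_\delta(t)=p_\alpha(t)\text{ for some }\alpha\prec\delta\}\qquad(\delta\in S\cap\gamma)$$
are small.

In case (i), let $S=\{\delta<\mu:\operatorname{cf}(\delta)=\chi\}$ and $p_\delta(t)=(c_\delta(\pi_\chi(t)),0)$, and use 1.2. In case (ii), take $S$ and the $f_\delta$ from 1.3 with $\lambda=\chi^{+\kappa}$, and let
$$p_\delta(t)=\bigl(c_\delta(\pi_\chi(t)),\,f_\delta(\pi_\kappa(t))\bigr).$$

*The new system.* Take pairwise disjoint copies $\langle a^\delta_t:t\in T\rangle$ of the given system, one for each $\delta\in S$. Take new points $x_{t,p}$ for $t\in T$ and $p\in\mu\times\lambda$. In the group case, the $\delta$-th copy lies in a copy $F_\delta$ of $F$, and we work in
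$$F'=\bigoplus_{\delta\in S}F_\delta\oplus\bigoplus_{t,p}\mathbb Zx_{t,p}.$$
Let $T'=S\times T$ and $r_{\delta,t}=x_{t,p_\delta(t)}$. According to the kind of system, put
$$a'_{\delta,t}=a^\delta_t\cup\{r_{\delta,t}\}\qquad\text{or}\qquad a'_{\delta,t}=a^\delta_t+r_{\delta,t}.$$
Let $\pi'_\mu(\delta,t)=\delta$, and let $\pi'_\nu(\delta,t)=\pi_\nu(t)$ for $\nu\in s$. The bounds on cardinalities clearly hold.

*Small sets are free.* A small subset of $T'$ is included in a set
$$Z=((S\cap\gamma)\times T)\cup(S\times Y),$$
where $\gamma<\mu$ and $Y\subseteq T$ is small. Take $\prec$ and the $Y_\delta$ from $(\otimes)$. Extend $\prec$ to a well ordering of $S$ by placing $S\setminus\gamma$ at the end, and set $Y_\delta=Y$ for $\delta\in S\setminus\gamma$. Every $Y_\delta$ is free.

Call $(\delta,t)\in Z$ *fresh* if $t\notin Y_\delta$. For a fresh pair we have $\delta<\gamma$, and $r_{\delta,t}\neq r_{\alpha,u}$ for every other pair $(\alpha,u)\in T'$ with $\alpha\preceq\delta$.

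For sets, choose $r_{\delta,t}$ at each fresh pair. At the other pairs of $Z$, use a transversal of $\langle a^\delta_t:t\in Y_\delta\rangle$ for each $\delta$. This gives a transversal on $Z$.

For groups, let $\varphi:Z\to H$ be given. We define $h$ on $F_\delta$ and on the $r_{\delta,t}$ with $(\delta,t)\in Z$, by recursion along $\prec$. At stage $\delta$ we do three things.

1. For $t\in Y_\delta$, put $h(r_{\delta,t})=0$ unless this value is already defined.
2. Using the freeness of $Y_\delta$, define $h$ on $F_\delta$ so that $h(a^\delta_t)=\varphi(\delta,t)-h(r_{\delta,t})$ for $t\in Y_\delta$.
3. For fresh $(\delta,t)$, the value $h(r_{\delta,t})$ is still undefined. Let it be $\varphi(\delta,t)-h(a^\delta_t)$.

Send all remaining $x_{t,p}$ to $0$. Then $h(a'_{\delta,t})=\varphi(\delta,t)$ throughout $Z$.

*$T'$ is not free.* Suppose it is. For sets, let $h$ be a transversal, and say that $\delta$ *uses* a new point $x$ if $h(\delta,t)=x$ for some $t$. For groups, let $H_\delta$ be free with basis $\{e_{\delta,t}:t\in T\}$, and take $h:F'\to\bigoplus_{\delta\in S}H_\delta$ with $h(a'_{\delta,t})=e_{\delta,t}$. Say that $\delta$ *uses* $x$ if $h(x)$ has a nonzero component in $H_\delta$.

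In both cases, each new point is used by only finitely many $\delta$. For each $\gamma<\mu$ there are fewer than $\mu$ points $x_{t,p}$ with $p\in\gamma\times\lambda$. Hence, for all $\delta$ in some club of $\mu$, the points $x_{t,p}$ with $p\in\delta\times\lambda$ are used only by ordinals below $\delta$. Take such a $\delta$ in $S$. It uses none of the $r_{\delta,t}$.

For sets, $t\mapsto h(\delta,t)$ is therefore a transversal of the $\delta$-th copy. For groups, the $H_\delta$-component of $h\restriction F_\delta$ sends each $a^\delta_t$ to $e_{\delta,t}$, and composing it with homomorphisms $H_\delta\to H$ realizes every $\varphi:T\to H$. Either way $T$ is free, a contradiction. $\square_{2.5}$

**2.6 Conclusion.** Parts (1), (2) and (3) of Theorem 1.1 hold.

*Proof.* Part (3) follows from 2.3 and from 2.5 with $s=\{\kappa\}$.

For (2), let $\theta=\aleph_0$. We show that every finite nonempty $s\subseteq\mathfrak C$ has examples of both kinds, by induction on $\mu=\max s$. For $\mu=\aleph_0$, use 2.4. Otherwise there are $\chi,\kappa\in\mathfrak C$ below $\mu$ with $\mu\in\{\chi^+,\chi^{+(\kappa+1)}\}$. Apply the induction hypothesis to $(s\setminus\{\mu\})\cup\{\chi,\kappa\}$, and then apply 2.5. Now (2) follows from 2.3.

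For (1), let $\kappa_0=\aleph_1$ and $\kappa_{n+1}=\kappa_n^{+(\kappa_n+1)}$. These cardinals lie in $\mathfrak C$, and $\kappa_{n+1}>\aleph_{\kappa_n}$. So $\sup_n\kappa_n$ is a fixed point of the $\aleph$-function. Any $\lambda$ below the first fixed point is therefore below some $\kappa_n$, and the group given by (2) for $\kappa_n$ is $\lambda$-free and not free. $\square_{2.6}$

## §3. Nicely Incompact Sets

Part (4) of 1.1 is phrased in terms of the canonical examples of [Sh:161, §3] and [Sh:521, Appendix]. We recall their structure. Those papers also arrange further normalizations of the sets, which we neither assume nor track.

**3.1 Definition.** 1) A *tree example* in a regular $\chi>\aleph_0$ consists of the following.

- (a) A tree $\mathfrak S$ of sequences of ordinals of length $\le n$, whose set $T$ of maximal nodes consists of its nodes of length $n$. Each non-maximal $\rho$ carries a regular uncountable cardinal $\lambda_\rho$, and $\{\alpha:\rho^\frown\langle\alpha\rangle\in\mathfrak S\}$ is a stationary subset of $\lambda_\rho$. The $\lambda_\rho$ decrease along branches, and $\lambda_{\langle\rangle}=\chi$.
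- (b) For each non-maximal $\rho$, an increasing continuous chain $\langle B_{\rho^\frown\langle\alpha\rangle}:\alpha<\lambda_\rho\rangle$ of sets of cardinality $<\lambda_\rho$. Chains belonging to different $\rho$ have disjoint unions.
- (c) Countable sets $a_\eta\subseteq\bigcup_{0<m\le n}B_{\eta\restriction m}$, for $\eta\in T$. For each non-maximal $\rho$, of length $k$ say, and each $\alpha<\lambda_\rho$, the following family must have a transversal:
$$\Bigl\langle a_\eta\cap\bigcup_{k<m\le n}B_{\eta\restriction m}:\ \eta\in T,\ \eta\restriction k=\rho,\ \eta(k)<\alpha\Bigr\rangle.$$

An uncountable cardinal $\nu$ is a *level* if, for some $k_\nu<n$, we have $\lambda_\rho=\nu$ for all $\rho$ of length $k_\nu$. The maximal nodes count as the level $\aleph_0$.

2) ([Sh:523, 2.1].) A set $K$ of regular cardinals is *nicely incompact* if two conditions hold for each uncountable $\chi\in K$. First, some abelian group is $\chi$-free but not $\chi^+$-free. Second, any finitely many members of $K\cap\chi$ occur as levels of a single tree example in $\chi$.

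**3.2 Claim.** A tree example in $\chi$ is a set $s$-example, with $\pi_\nu(\eta)=\eta(k_\nu)$, for any set $s$ of its uncountable levels that contains $\chi$.

*Proof.* Suppose $h$ is a transversal on $T$, and let $\rho$ be a non-maximal node of length $k$. For club many $\alpha<\lambda_\rho$, every $\eta\in T$ that extends $\rho$ and has $h(\eta)\in B_{\rho^\frown\langle\alpha\rangle}$ satisfies $\eta(k)<\alpha$. Starting at the root, extend repeatedly within $\mathfrak S$ by such an $\alpha$. We reach $\eta\in T$ with $h(\eta)$ in no $B_{\eta\restriction m}$, a contradiction. So $T$ is not free.

Let $Y$ be small, with witnesses $i_\nu$. Assign to $\eta\in Y$ the node $\rho=\eta\restriction k_\nu$, where $k_\nu$ is least such that $\nu\in s$ and $\eta(k_\nu)<i_\nu$. By (c), the $\eta$ assigned to a given $\rho$ have a transversal whose values lie in sets $B_\tau$, where $\tau$ properly extends $\rho$ and $\tau(k_\nu)<i_\nu$.

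Suppose that two such sets $B_\tau$ and $B_{\tau'}$, belonging to distinct assigned nodes $\rho$ and $\rho'$, intersect. By (b), $\tau$ and $\tau'$ have the same immediate predecessor. So we may assume that $\rho'$ properly extends $\rho$, and then $\rho'(k_\nu)=\tau(k_\nu)<i_\nu$. This contradicts the minimality in the choice of $\rho'$. Hence the transversals combine, and $Y$ is free. $\square_{3.2}$

**3.3 Conclusion.** Part (4) of Theorem 1.1 holds.

*Proof.* Let $\lambda=\chi^{+\kappa}$ and $\mu=\lambda^+$, and let finitely many members of $K$ be given. Replace $\chi$ by a larger member of $K$ that lies above them and above $\kappa$. The new cardinal is $\chi^{+j}$ for some $j<\kappa$, so $\lambda$ and $\mu$ are unchanged. Take a tree example in $\chi$ that has $\kappa$ and the given cardinals among its levels.

If $\kappa>\aleph_0$, then by 3.2 we can apply the construction of 2.5, case (ii). It makes $(S\cap\gamma)\times T$ free for every $\gamma<\mu$.

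If $\kappa=\aleph_0$, use the same construction, but add to $a^\delta_t$ all the points $x_{t,p}$ with $p=(c_\delta(\pi_\chi(t)),f_\delta(i))$ for some $i<\omega$. The sets remain countable. To see that $(S\cap\gamma)\times T$ is free, let $(\xi_\delta,i_\delta)$ define the corners given by 1.3 for $S\cap\gamma$. Choose the new point with $i=i_\delta$ when $\pi_\chi(t)\ge\xi_\delta$. The other $t$ form a small set, for which we use a transversal in the $\delta$-th copy.

In either case, identify $(\delta,\eta)$ with $\langle\delta\rangle^\frown\eta$, and place the $\delta$-th copy of the old tree example above $\langle\delta\rangle$. At the root, put $\lambda_{\langle\rangle}=\mu$ and
$$B_{\langle\gamma\rangle}=\{x_{t,p}:t\in T,\ p\in\gamma\times\lambda\}\qquad(\gamma<\mu).$$
Clauses (a) and (b) of 3.1 are immediate. Clause (c) has just been proved at the root, and is inherited at the other nodes. So we have a tree example in $\mu$ that retains all the old levels.

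By 3.2 and 2.3, $NPT(\mu,\aleph_0)$ holds. The group required in 3.1(2) is then supplied, as in [Sh:523], by the following theorem of [Sh:161]: for regular uncountable $\mu$, $NPT(\mu,\aleph_0)$ holds if and only if some abelian group is $\mu$-free but not $\mu^+$-free. This is our only use of that theorem. For $\mu\in\mathfrak C$, the group was constructed directly in §2. $\square_{3.3}$
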